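\documentclass[leqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb R}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\O{\mathcal O}
\def\K{\mathcal K}
\def\x{\mathsf x}
\def\one{\mathbf 1}
\def\d{\partial}
\def\eps{\varepsilon}
\def\le{\leqslant}
\def\ge{\geqslant}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\pv}{p.v.}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}

\begin{document}

\title[Semicircle law for logarithmic repulsion]{The semicircle law in the large time dynamics of the logarithmic Hartree equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

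\begin{abstract}
We consider the Hartree equation on the line with a repulsive logarithmic interaction. For every initial datum in $\Sigma$ of unit mass, we prove that the momentum distribution and the distribution of $x/t$ approach a semicircle law whose variance is a multiple of $\ln t$. The quadratic Wasserstein distance tends to zero without any renormalization, and the total momentum is the only trace left by the data. This convergence can be arbitrarily slow. The result on the density also holds for finite energy weak solutions of the corresponding Vlasov and Euler equations. No smallness, symmetry or damping is assumed.
\end{abstract}
\maketitle

\section{Introduction}

We consider the Hartree equation with logarithmic kernel,
\begin{equation}\label{eq:H}
 i\d_t u+\frac12\d_x^2u=-\lambda\left(\ln|\cdot|\ast|u|^2\right)u\quad;\quad u_{\mid t=0}=u_0,
\end{equation}
where $x\in\R$, $t\ge0$, and $\lambda>0$, so that the interaction is repulsive. The datum belongs to
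\[
 \Sigma=\{f\in H^1(\R),\ xf\in L^2(\R)\}.
\]
We assume $\|u_0\|_{L^2}=1$; a different mass amounts to a different value of $\lambda$. The momentum and the energy,
\[
 P=\IM\int\bar u\,\d_xu,\qquad
 E=\int|\d_xu|^2-\lambda\iint\ln|x-y|\,|u(x)|^2|u(y)|^2dxdy,
\]
are conserved. Equation \eqref{eq:H} is the mean field model for planar Coulomb charges confined to a line. The same interaction governs the eigenvalues of random matrices \cite{Dy62}, and rows of parallel dislocations \cite{BKM10}.

For Hartree equations with a decaying long range kernel, the large time behavior is described by modified scattering \cite{HN98,GV00}: $|\hat u(t)|$ converges, and its limit depends on the data. The logarithmic kernel is the borderline case in which this picture breaks down. Over a distance of order $t$, the force is of order $1/t$, so velocities cannot converge. One then has to identify the profile along which the solution spreads, and to decide how much it remembers of $u_0$.

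The answer is known in several neighboring situations. When inertia is neglected, the dynamics is the gradient flow of the logarithmic energy, and the profile is Wigner's semicircle \cite{RS93,BKM10,CFP12}. For Euler equations with interaction forces, Carrillo, Choi and Tse \cite{CCT19} proved convergence to equilibrium in Wasserstein distance, in the presence of damping. For conservative models, the one-dimensional Vlasov--Poisson system, whose kernel is $-|x|$, was analyzed in \cite{BKR98}. Dolbeault and Rein \cite{DR01} built Lyapunov functionals from time dependent rescalings, in particular for the planar logarithmic kernel. These yield the scale $t\sqrt{\ln t}$, but do not by themselves select a profile. The closest result to ours concerns the \emph{local} nonlinearity $\lambda u\ln|u|^2$. Carles and Gallagher \cite{CG18} proved that the density, rescaled by a factor of order $t\sqrt{\ln t}$, converges weakly to a universal Gaussian (see \cite{CCH18} for isothermal fluids), and Ferriere \cite{Fe21} obtained the rate $(\ln t)^{-1/2}$ in the Wasserstein distance $W_1$. These proofs use the linearity of the pressure in the density, which leads to a Fokker--Planck equation.

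In \eqref{eq:H}, the force is quadratic in the density, nonlocal and singular. To our knowledge, the asymptotic profile was not known for this equation or for its classical counterparts. We determine it for all data.

\subsection{Self-similar expansion}
Let
\[
 \sigma(dx)=\frac1{2\pi}\sqrt{(4-x^2)_+}\,dx
\]
be the semicircle law with variance one. Classically (see e.g. \cite{ST97}),
\begin{equation}\label{eq:sigma}
 \pv\int\frac{\sigma(dy)}{x-y}=\frac x2\quad\text{for }|x|<2,\qquad
 \iint\ln|x-y|\,\sigma(dx)\sigma(dy)=-\frac14 .
\end{equation}
Let us argue formally, and neglect quantum effects. By \eqref{eq:sigma}, the density $\tau^{-1}\sigma(x/\tau)$ creates the linear force $\lambda x/(2\tau^2)$ on its support. Its shape is therefore preserved by the velocity field $x\dot\tau/\tau$, provided that
\begin{equation}\label{eq:ode}
 \ddot\tau=\frac{\lambda}{2\tau}.
\end{equation}
This gives $\dot\tau^2=\lambda\ln\tau+C$, hence $\tau(t)\sim t\sqrt{\lambda\ln t}$.

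Our proof attaches two widths to an arbitrary solution. The first one, $R$, is the standard deviation of the density. The second one, $N$, is its maximal correlation with $\sigma$. The quantity $R^2-N^2$ is the squared distance from the density to the nearest semicircle. We show that both $R$ and $N$ solve \eqref{eq:ode} up to errors which are integrable in a suitable sense, and that the error for $N$ controls the shape of the density.

The functional used for $R$ is that of \cite{DR01,CG18}. Differentiating a transport cost twice along the flow is an idea from \cite{CCT19}, and the sign of the force term reflects the displacement convexity of the logarithmic energy \cite{Bl04,CFP12}. The quantum pressure has no sign in this computation. We control it by smoothing the density with the logistic kernel, for which an exact identity shows that the singular force survives the smoothing.

\subsection{Main results}
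Denote by $W_2$ the quadratic Wasserstein distance, and by $\sigma_{P,s}$ the semicircle law with mean $P$ and variance $s$. Its support is $[P-2\sqrt s,P+2\sqrt s]$.

\begin{theorem}[Hartree equation]\label{theo:H}
Let $\lambda>0$ and $u_0\in\Sigma$, with $\|u_0\|_{L^2}=1$. As $t\to\infty$, the solution to \eqref{eq:H} satisfies
\begin{equation}\label{eq:main}
 W_2\left(t|u(t,tz)|^2dz,\ \sigma_{P,\lambda\ln t}\right)
 +W_2\left(|\hat u(t,p)|^2dp,\ \sigma_{P,\lambda\ln t}\right)\longrightarrow0 .
\end{equation}
In addition, $\|(\d_x-ix/t)u(t)\|_{L^2}\to0$, and
\begin{equation}\label{eq:kin}
 \|\d_xu(t)\|_{L^2}^2=\lambda\ln t+\frac\lambda2\ln(\lambda\ln t)+E-\frac\lambda4+o(1).
\end{equation}
\end{theorem}

The measures in \eqref{eq:main} have a width of order $\sqrt{\ln t}$. In particular, the density, centered at $Pt$ and rescaled by $t\sqrt{\lambda\ln t}$, converges to $\sigma$ with an error $o((\ln t)^{-1/2})$. Two solutions with the same momentum have asymptotically the same momentum distribution.

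The convergence of the density only relies on the system
\[
 \d_t\rho+\d_xj=0,\qquad
 \d_tj+\d_xS=\lambda\rho\left(\pv\frac1x\ast\rho\right)+\frac{\hbar^2}4\d_x^3\rho,
\]
and on an upper bound for the energy. We call a smooth real function $\phi(t,x)$ \emph{admissible} if, for all $k\ge 0$ and $l\ge2$, locally uniformly in time,
\[
 |\d_t^k\phi|\lesssim1+x^2,\qquad|\d_t^k\d_x\phi|\lesssim1+|x|,\qquad|\d_t^k\d_x^l\phi|\lesssim1.
\]

\begin{definition}\label{def:sol}
Let $\hbar\in[0,1]$. A \emph{finite energy flow} is a measurable family of finite measures $(\rho_t,j_t,S_t)_{t\ge0}$ on $\R$, where $\rho_t$ is a probability measure with finite variance, with the following properties.

\noindent$(1)$ For every admissible $\phi$, the function $M_\phi(t)=\int\phi\,d\rho_t$ belongs to $W^{2,\infty}_{\rm loc}$, and for almost every $t$,
\begin{align}
 \dot M_\phi&=\int\phi_t\,d\rho+\int\phi_x\,dj,\label{eq:V1}\\
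 \ddot M_\phi&=\int\left(\phi_{tt}\,d\rho+2\phi_{tx}\,dj+\phi_{xx}\,dS\right)-\frac{\hbar^2}4\int\phi_{xxxx}\,d\rho\label{eq:V2}\\
 &\quad+\frac\lambda2\iint\frac{\phi_x(t,x)-\phi_x(t,y)}{x-y}\,\rho(dx)\rho(dy).\notag
\end{align}
$(2)$ We have $S=S_0+\Pi$, with $\Pi\ge0$ and $S_0-2bj+b^2\rho\ge0$ for all $b\in\R$.

\noindent$(3)$ There exist $\theta\in(0,1]$ and $E_0\in\R$ such that for almost every $t$,
\[
 \int dS_0+\theta\int d\Pi-\lambda\iint\ln|x-y|\,\rho(dx)\rho(dy)\le E_0 .
\]
\end{definition}

For \eqref{eq:H}, we take $\hbar=1$, $\rho=|u|^2$, $j=\IM(\bar u\d_xu)$, $S_0=|\d_xu|^2$ and $\Pi=0$. For the Vlasov equation, $\hbar=0$, $\Pi=0$, and $\rho,j,S_0$ are the first three velocity moments. For the Euler equations, $\hbar=0$, $j=\rho v$, $S_0=\rho v^2$, and $\Pi=\kappa_0\rho^\gamma$ is the pressure, with $\kappa_0\ge0$ and $\gamma>1$. In these two cases, the definition asks for a weak solution with finite variance whose energy does not exceed its initial value; we do not discuss existence.

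\begin{theorem}[General flows]\label{theo:gen}
Consider a finite energy flow. Let $P=\int dj$ be its momentum, and $\mu_t$ the image of $\rho_t$ under $x\mapsto x/t$. Then
\[
 W_2\left(\mu_t,\sigma_{P,\lambda\ln t}\right)\longrightarrow0\quad\text{as }t\to\infty.
\]
\end{theorem}

These statements cannot be complemented by a rate.

\begin{proposition}[Absence of a rate]\label{prop:norate}
Let $\eps(t)>0$ tend to zero as $t\to\infty$. There exists $u_0\in\Sigma$, with $\|u_0\|_{L^2}=1$ and $P=0$, such that the solution to \eqref{eq:H} satisfies
\[
 \limsup_{t\to\infty}\frac{W_2\left(t|u(t,tz)|^2dz,\ \sigma_{0,\lambda\ln t}\right)}{\eps(t)}=\infty.
\]
\end{proposition}

\begin{remark}[On the role of the dimension]
In the plane, the expected profile is the uniform measure on a disc. We do not prove this for general data. The exact analogue of Theorem~\ref{theo:gen} is false there, since a planar flow carried by a line is a one-dimensional flow, and approaches the semicircle. A planar result would have to use the absolute continuity of the density.
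\end{remark}

\subsection{Content}
Section~\ref{sec:prelim} gathers some tools, the Cauchy problem, and the analysis of $R$. The inequality for $N$ is established in Section~\ref{sec:N}. Theorem~\ref{theo:gen} is proved in Section~\ref{sec:conv}, and Theorem~\ref{theo:H} and Proposition~\ref{prop:norate} in Section~\ref{sec:hartree}.

\subsection{Notations}
The positive constants $C$ and $c$ may depend on $\lambda$ and on the solution, but not on time. We write $f\lesssim g$ for $f\le Cg$. The Fourier transform is unitary, and $\ell=\ln t$. Identities involving $j$, $S$ or second time derivatives hold for almost every $t$.

\section{Preliminary results}\label{sec:prelim}

\subsection{Some technical tools}
Let $Q:(0,1)\to(-2,2)$ be the quantile function of $\sigma$. The next identity is classical in transport proofs of free functional inequalities, see \cite{LP09}.

\begin{lemma}\label{lem:id}
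If $X\in L^2(0,1)$ is nondecreasing, then
\begin{equation}\label{eq:id}
 \int_0^1\!\!\int_0^1\frac{X(m)-X(m')}{Q(m)-Q(m')}\,dm\,dm'=\int_0^1X(m)Q(m)\,dm.
\end{equation}
As a consequence, every probability measure $\rho$ with variance $R^2$ satisfies
\begin{equation}\label{eq:ent}
 \iint\ln|x-y|\,\rho(dx)\rho(dy)\le\ln R-\frac14.
\end{equation}
\end{lemma}

\begin{proof}
The right hand side of \eqref{eq:id} equals
\[
 \frac12\iint\big(X(m)-X(m')\big)\big(Q(m)-Q(m')\big)\,dm\,dm'.
\]
By Tonelli's theorem, applied with the Stieltjes measure $dX$, it suffices to consider $X=\one_{m>m_0}$. With $\xi_0=Q(m_0)$, antisymmetry and \eqref{eq:sigma} give
\[
 2\int_{\xi>\xi_0}\int_{\xi'<\xi_0}\frac{\sigma(d\xi')\sigma(d\xi)}{\xi-\xi'}
 =2\int_{\xi>\xi_0}\left(\pv\int\frac{\sigma(d\xi')}{\xi-\xi'}\right)\sigma(d\xi)=\int_{\xi>\xi_0}\xi\,\sigma(d\xi),
\]
which is \eqref{eq:id}. Now let $X$ be the quantile function of $\rho$. Then $\int XQ\le R$, and \eqref{eq:ent} follows from \eqref{eq:id}, Jensen's inequality and \eqref{eq:sigma}.
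\end{proof}

\begin{lemma}\label{lem:ode}
Let $\tau$ be an increasing $C^1$ function such that $\tau(t)\to\infty$ and $\dot\tau^2=\lambda\ln\tau+\O(1)$ as $t\to\infty$. Then
\[
 \dot\tau(t)=\sqrt{\lambda\ln t}+o(1),\qquad\frac{\tau(t)}t=\sqrt{\lambda\ln t}+o(1).
\]
\end{lemma}

\begin{proof}
Since $\dot\tau\to\infty$, we have $\tau\ge t$ for large $t$. From $\dot\tau\lesssim\sqrt\tau$ we get $\tau\lesssim t^2$, hence $\dot\tau\lesssim\sqrt{\ln t}$ and $\tau\lesssim t\sqrt{\ln t}$. Thus $\ln\tau=\ln t+\O(\ln\ln t)$, which yields the first expansion. The second one follows by integration.
\end{proof}

Given a finite energy flow and $b\in L^2(\rho)$, we set
\[
 \K[b]=S-2bj+b^2\rho.
\]
This is the kinetic energy density relative to the velocity field $b$. By Definition~\ref{def:sol}, the matrix of measures $\left(\begin{smallmatrix}\rho&j\\ j&S\end{smallmatrix}\right)$ is nonnegative. Therefore $\K[b]\ge0$ and, for any bounded function $g\ge0$,
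\begin{align}
 \left(\int g\,(dj-b\,d\rho)\right)^2&\le\int g\,d\rho\int g\,d\K[b],\label{eq:CS}\\
 \K[b]&\le2\K[b_0]+2(b-b_0)^2\rho.\label{eq:triangle}
\end{align}

\subsection{Cauchy problem}

\begin{lemma}\label{lem:cauchy}
For $u_0\in\Sigma$ with $\|u_0\|_{L^2}=1$, \eqref{eq:H} has a unique solution $u\in C([0,\infty);\Sigma)$. Its mass and energy are conserved, and it defines a finite energy flow with $\hbar=1$ and $\Pi=0$.
\end{lemma}

\begin{proof}
We use the decomposition introduced in \cite{Ma11} for the planar equation. Let $\langle x\rangle=\sqrt{1+x^2}$, and
\[
 H_0=-\frac12\d_x^2-\lambda\ln\langle x\rangle,\qquad
 \widetilde V[u](x)=-\lambda\int\ln\frac{|x-y|}{\langle x\rangle}\,|u(y)|^2dy.
\]
Since $\widetilde V$ is real, the equation $i\d_tu=H_0u+\widetilde V[u]u$ conserves the mass. For unit mass, it coincides with \eqref{eq:H}. The derivatives of $\ln\langle x\rangle$ are bounded, so $e^{-itH_0}$ is a strongly continuous group on $\Sigma$. We have
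\[
 \left|\ln\frac{|x-y|}{\langle x\rangle}\right|\le\ln\frac{\langle x-y\rangle}{|x-y|}+\ln(2\langle y\rangle),
\]
where the first term is an integrable function of $x-y$. Together with the $L^2$ boundedness of the Hilbert transform, this gives
\[
 \|\widetilde V[u]\|_{L^\infty}+\|\d_x\widetilde V[u]\|_{L^2}\lesssim\|u\|_\Sigma^2.
\]
The cubic map $u\mapsto\widetilde V[u]u$ is thus locally Lipschitz on $\Sigma$, and local well-posedness follows.

The conservation of the energy and the virial identities \eqref{eq:V1}--\eqref{eq:V2} follow from the usual regularization arguments \cite{Ca03}. The force $\pv\frac1x\ast\rho$ and the function $\phi_x\rho$ both belong to $L^2$, so the force term can be symmetrized, which gives the double integral in \eqref{eq:V2}. Finally, $\ln|x-y|\le|x|+|y|$ implies $\|\d_xu\|_{L^2}^2\le E+2\lambda\|xu\|_{L^2}$. Since $\frac d{dt}\|xu\|_{L^2}\le\|\d_xu\|_{L^2}$, the solution is global.
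\end{proof}

\subsection{Growth of the variance}
From now on, we consider a finite energy flow. Taking $\phi=x$, we find $\int x\,d\rho_t=x_0+Pt$. Definition~\ref{def:sol} is invariant under translations and Galilean transforms, and so are the conclusions of Theorems~\ref{theo:H} and \ref{theo:gen}. We therefore assume
\[
 x_0=P=0.
\]
Set
\[
 R(t)^2=\int x^2d\rho_t,\qquad K=\int d\K\big[x\dot R/R\big]=\int dS-\dot R^2\ge0,\qquad A_R=\dot R^2-\lambda\ln R.
\]
Here we have used $R\dot R=\int x\,dj$. By \eqref{eq:ent} and the energy bound, $R$ is bounded away from zero, and $\int dS$ is locally bounded in time.

\begin{lemma}\label{lem:R}
The function $A_R$ has a finite limit as $t\to\infty$, and the conclusion of Lemma~\ref{lem:ode} holds for $R$. Moreover, for large $t$,
\begin{equation}\label{eq:K}
 K(t)\lesssim1,\qquad\int^\infty K(t)\frac{dt}t<\infty,\qquad\left|\frac{t\dot R}R-1\right|\lesssim\frac1{\ln t}.
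\end{equation}
\end{lemma}

\begin{proof}
With $\phi=x^2$, \eqref{eq:V2} reads
\begin{equation}\label{eq:R}
 R\ddot R=\frac\lambda2+K.
\end{equation}
In particular, $R$ is convex. It cannot be nonincreasing for all time, for then $\ddot R\ge c$. Hence $\dot R\ge c$ for large $t$, and $R\to\infty$.

The Cauchy--Schwarz inequality gives $\dot R^2\le\int dS_0$, so $\dot R^2+\theta K\le\int dS_0+\theta\int d\Pi$. By \eqref{eq:ent} and the energy bound,
\[
 A_R+\theta K\le E_0-\frac\lambda4.
\]
On the other hand, \eqref{eq:R} yields $\dot A_R=2K\dot R/R$, which is nonnegative for large $t$. Therefore $A_R$ converges, $K$ is bounded, and $\int^\infty K\dot R/R\,dt<\infty$. Lemma~\ref{lem:ode} applies, and shows that $t\dot R/R\to1$. This proves the first two estimates in \eqref{eq:K}. For the last one, we integrate
\[
 0\le\frac d{dt}(t\dot R-R)=t\ddot R\lesssim\frac1{\sqrt{\ln t}},
\]
and divide by $R$.
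\end{proof}

\section{The semicircular width}\label{sec:N}

\subsection{Smoothing and monotone coupling}
Introduce
\[
 \Phi(s)=\frac1{1+e^{-s}},\qquad\Psi(s)=\ln(1+e^s),\qquad\eta(t)=\sqrt t,
\]
so that $\Psi'=\Phi$. Fix $t\ge1$. Let $\x$ be a random variable with law $\rho_t$, and $Y$ an independent variable with distribution function $\Phi$. The variable $Y$ is symmetric, and
\[
 \tilde\x=\x+\eta Y
\]
is centered, with a smooth positive density. Denote its quantile function by $X(t,\cdot)$, and set
\[
 \xi=Q\left(X^{-1}(t,\tilde\x)\right).
\]
Then $\xi$ has law $\sigma$, and is an increasing function of $\tilde\x$. We define
\[
 N(t)=\E[\tilde\x\xi]=\int_0^1X(t,m)Q(m)\,dm.
\]
Since $\E\tilde\x^2=R^2+\O(t)$, we have
\begin{equation}\label{eq:RN}
 0\le N\le R+C\sqrt t,\qquad\E(\tilde\x-N\xi)^2=R^2-N^2+\O(t).
\end{equation}
Let $(\x',Y',\tilde\x',\xi')$ be an independent copy of $(\x,Y,\tilde\x,\xi)$, and
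\[
 a=|\xi-\xi'|,\qquad b=|\tilde\x-\tilde\x'|,\qquad D=|\x-\x'|+2\eta.
\]
By Lemma~\ref{lem:id} and the triangle inequality,
\begin{equation}\label{eq:ab}
 \E\frac ba=N,\qquad|D-b|\le\eta\left(2+|Y|+|Y'|\right).
\end{equation}

\subsection{The differential inequality}

\begin{proposition}\label{prop:N}
We have $N\in W^{2,\infty}_{\rm loc}([1,\infty))$, and
\begin{equation}\label{eq:N}
 \ddot N\ge\frac\lambda2\,\E\frac aD-Ct^{-3/2}.
\end{equation}
\end{proposition}

\begin{proof}
Since $\int_0^1X\,dm=0$, integration by parts gives
\[
 N(t)=\int_0^1U(t,m)\,dQ(m),\qquad U(t,m)=\int_m^1X(t,m')\,dm',
\]
where the measure $dQ$ has total mass $4$. As $\E(s+Y)_+=\Psi(s)$, we have
\[
 U(t,m)=\min_{y\in\R}\left\{G(t,y)+(1-m)y\right\},\qquad
 G(t,y)=\int\eta\,\Psi\left(\frac{x-y}\eta\right)\rho_t(dx),
\]
and the minimum is reached at $y=X(t,m)$.

The function $\eta\Psi((x-y)/\eta)$ and its derivatives in $y$ are admissible. So $G$, $G_t$ and their derivatives in $y$ are locally Lipschitz, and $G_{yy}>0$. By the implicit function theorem, $X(\cdot,m)$ is $C^1$ and $\dot U=G_t(t,X)$. Differentiating once more,
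\[
 \ddot U=G_{tt}-\frac{G_{ty}^2}{G_{yy}}\quad\text{at }y=X(t,m).
\]
Write $s=(x-y)/\eta$ and $s'=(x'-y)/\eta$. From \eqref{eq:V1} and \eqref{eq:V2},
\begin{align*}
 G_{yy}&=\int\frac{\Phi'(s)}\eta\,d\rho,\qquad
 G_{ty}=-\int\frac{\Phi'(s)}\eta\left(dj-\dot\eta s\,d\rho\right),\\
 G_{tt}&=\int\frac{\Phi'(s)}\eta\,d\K[\dot\eta s]+\frac\lambda2\iint\frac{\Phi(s)-\Phi(s')}{x-x'}\,\rho(dx)\rho(dx')\\
 &\quad+\ddot\eta\int\left(\Psi(s)-s\Phi(s)\right)d\rho-\frac{\hbar^2}{4\eta^3}\int\Phi'''(s)\,d\rho.
\end{align*}
By \eqref{eq:CS}, the first term of $G_{tt}$ is at least $G_{ty}^2/G_{yy}$. Since $0\le\Psi(s)-s\Phi(s)\le\ln2$, the last line is $\O(t^{-3/2})$. These formulas also show that $\ddot U$ is bounded locally in time, uniformly in $m$, which gives the regularity of $N$. We have obtained
\begin{equation}\label{eq:U}
 \ddot U\ge\frac\lambda2\iint\frac{\Phi(s)-\Phi(s')}{x-x'}\,\rho(dx)\rho(dx')-Ct^{-3/2}.
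\end{equation}

We now use the specific form of $\Phi$. From $\Phi(s)/(1-\Phi(s))=e^s$, we deduce
\[
 \Phi(s)\left(1-\Phi(s')\right)+\Phi(s')\left(1-\Phi(s)\right)=|\Phi(s)-\Phi(s')|\coth\frac{|s-s'|}2.
\]
The left hand side is the probability that $y$ lies between $x+\eta Y$ and $x'+\eta Y'$. Since $r\coth r\le r+1$ for $r>0$, it follows that
\[
 \frac{\Phi(s)-\Phi(s')}{x-x'}\ge\frac{\P\left(y\text{ lies between }x+\eta Y\text{ and }x'+\eta Y'\right)}{|x-x'|+2\eta}.
\]
We insert this in \eqref{eq:U}, with $y=X(t,m)$, and integrate against $dQ(m)$. The set of $m$ such that $X(t,m)$ lies between $\tilde\x$ and $\tilde\x'$ has $dQ$-measure $a$. This proves \eqref{eq:N}.
\end{proof}

\subsection{Comparison of the two widths}
Set
\[
 \mathcal G=\{a\ge t^{-1/4}\},\qquad
 \Theta(t)=\E\left[\one_{\mathcal G}\frac{(D-Na)^2}{NaD}\right],\qquad
 \zeta=\frac{\x-N\xi}t.
\]
The density of $\sigma$ is at most $1/\pi$, so
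\begin{equation}\label{eq:G}
 \P(\mathcal G^c)\le t^{-1/4}.
\end{equation}

\begin{lemma}\label{lem:N}
The conclusion of Lemma~\ref{lem:ode} holds for $N$, and
\begin{equation}\label{eq:Theta}
 \int^\infty\Theta(t)\frac{dt}t<\infty.
\end{equation}
Moreover, $\E\zeta^2$ has a finite limit $\kappa$ as $t\to\infty$.
\end{lemma}

\begin{proof}
We begin with a rough bound. The number $\E a$ is a positive constant, and
\[
 (\E a)^2\le\E\frac aD\cdot\E[aD]\lesssim(R+\eta)\,\E\frac aD.
\]
By Proposition~\ref{prop:N} and Lemma~\ref{lem:R}, $\ddot N\ge c/(t\sqrt{\ln t})$ for large $t$. So for large $t$, $\dot N>0$ and $cR\le N\le2R$.

Next, we use the identity
\[
 \frac{Na}D=2-\frac D{Na}+\frac{(D-Na)^2}{NaD}
\]
on the event $\mathcal G$. In view of \eqref{eq:ab},
\[
 \E\left[\one_{\mathcal G}\frac D{Na}\right]\le1+C\frac{\eta\,t^{1/4}}N\le1+Ct^{-1/4}.
\]
With \eqref{eq:G}, this gives $N\,\E(a/D)\ge1+\Theta-Ct^{-1/4}$. Thus \eqref{eq:N} implies
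\[
 \ddot N\ge\frac\lambda{2N}\left(1+\Theta-Ct^{-1/4}\right),
\]
and the function $A_N=\dot N^2-\lambda\ln N$ satisfies
\begin{equation}\label{eq:AN}
 \dot A_N\ge\lambda\frac{\dot N}N\left(\Theta-Ct^{-1/4}\right).
\end{equation}
Since $t^{-1/4}\lesssim N^{-1/8}$, the negative term is integrable. Hence $A_N$ has a limit in $(-\infty,+\infty]$.

Suppose that this limit is infinite. Then
\begin{equation}\label{eq:diff}
 \dot R^2-\dot N^2=A_R-A_N+\lambda\ln\frac RN
\end{equation}
is less than $-1$ for large $t$, so $\dot N\ge\dot R+1/(3\dot R)$. By integration, $N-R\ge ct/\sqrt{\ln t}$, which contradicts \eqref{eq:RN}. The limit is therefore finite. Lemma~\ref{lem:ode} applies to $N$, so $t\dot N/N\to1$, and \eqref{eq:Theta} follows from \eqref{eq:AN}.

We now know that $R/N\to1$, so the quantity \eqref{eq:diff} has a finite limit $\kappa$. Dividing by $\dot R+\dot N$ and integrating, we get
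\[
 R-N=\frac{(\kappa+o(1))\,t}{2\sqrt{\lambda\ln t}},\quad\text{hence}\quad R^2-N^2=(\kappa+o(1))\,t^2.
\]
We conclude by \eqref{eq:RN}, since $\E(\tilde\x-\x)^2=\O(t)$.
\end{proof}

\section{Convergence of the density}\label{sec:conv}

To prove Theorem~\ref{theo:gen}, it remains to show that $\kappa=0$. The quantity $\Theta$ controls $\zeta$ in the bulk, but gives little information on very fast particles. We first show that these carry no variance in the limit.

\subsection{Estimate of the tails}
Let $z=\x/t$, a variable with law $\mu_t$. For large $t$, we have $|N\xi/t|\le\frac52\sqrt{\lambda\ell}$. So $|z|>3\sqrt{\lambda\ell}$ implies $|z|/6\le|\zeta|\le2|z|$. By Lemma~\ref{lem:N},
\begin{equation}\label{eq:tail0}
 \E\left[z^2\one_{|z|>3\sqrt{\lambda\ell}}\right]\lesssim1,\qquad\P\left(|z|>3\sqrt{\lambda\ell}\right)\lesssim\frac1\ell.
\end{equation}

\begin{lemma}\label{lem:tail}
As $t\to\infty$, $\E\left[z^2\one_{|z|>14\sqrt{\lambda\ell}}\right]\to0$.
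\end{lemma}

\begin{proof}
Fix a smooth function $g$ vanishing on $(-\infty,0]$, with $0\le g''\le2$, and $g''=2$ on $[1,\infty)$. Then $g(s)\ge(s-1)_+^2$. For $M\ge0$, set
\[
 r(\ell)=6\sqrt{\lambda\ell}+M,\qquad\psi(\ell,z)=g\left(|z|-r(\ell)\right),\qquad h(\ell)=\int\psi(\ell,z)\,\mu_t(dz).
\]
In this proof, primes on $h$ and $r$ denote derivatives in $\ell$, the derivatives of $g$ are evaluated at $|z|-r$, and constants do not depend on $M$. Applying \eqref{eq:V1} and \eqref{eq:V2} to $\phi(t,x)=\psi(\ln t,x/t)$, we find
\begin{align*}
 h''+h'&=\int g''\,d\K\big[z+r'\sgn z\big]-(r'+r'')\int g'\,d\mu-\frac{\hbar^2}{4t^2}\int g''''\,d\mu\\
 &\quad+\frac\lambda2\iint\frac{\psi_z(z_1)-\psi_z(z_2)}{z_1-z_2}\,\mu(dz_1)\mu(dz_2),
\end{align*}
where $z$ stands for $x/t$ in the first integral.

On the support of $g''$, we have $|z|\ge6\sqrt{\lambda\ell}$, so $r'\le|z|/(2\ell)$. By \eqref{eq:K}, the field $z+r'\sgn z$ differs from $x\dot R/R$ by $\O(|z|/\ell)$ there. By \eqref{eq:triangle} and \eqref{eq:tail0}, the first term is thus at most $4K+C\ell^{-2}$. The third term is $\O(t^{-2})$.

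In the double integral, the integrand lies between $0$ and $2$. It vanishes if $|z_1|$ and $|z_2|$ are both at most $r/2$. The region where both exceed $r/2$ contributes $\O(\ell^{-2})$, by \eqref{eq:tail0}. If $|z_2|\le r/2<|z_1|$, the integrand is at most $2g'(|z_1|-r)/r$. The last term is therefore bounded by
\[
 \frac{2\lambda}r\int g'\,d\mu+C\ell^{-2}.
\]
For $\ell\ge1$, we have $r'+r''\ge\frac32\sqrt{\lambda/\ell}\ge2\lambda/r$, so the integral of $g'$ is absorbed by the second term. Altogether, for large $\ell$,
\[
 h''+h'\le\omega(\ell):=4K(e^\ell)+C\ell^{-2}.
\]
The function $\omega$ does not depend on $M$, and is integrable at infinity by \eqref{eq:K}. For $\ell\ge\ell_0$, integrating twice,
\[
 h(\ell)\le h(\ell_0)+|h'(\ell_0)|+\int_{\ell_0}^\infty\omega.
\]

Let $\delta>0$. Choose $\ell_0$ such that the last integral is less than $\delta$, and such that \eqref{eq:V1} holds at $t=e^{\ell_0}$ for every integer $M$. By \eqref{eq:V1} and dominated convergence, $h(\ell_0)$ and $h'(\ell_0)$ tend to zero as $M\to\infty$. So we can fix $M$ such that $h(\ell)\le2\delta$ for all $\ell\ge\ell_0$. For large $\ell$, $|z|>14\sqrt{\lambda\ell}$ implies $|z|-r-1\ge|z|/2$, hence $z^2\le4\psi$. The upper limit of the quantity in the lemma is thus at most $8\delta$.
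\end{proof}

\subsection{Conclusion}
Let $\zeta'$ and $z'$ be the copies of $\zeta$ and $z$ built from $(\x',Y')$. As $\zeta$ is centered, $2\E\zeta^2=\E(\zeta-\zeta')^2$. Let
\[
 B=\{|z|>14\sqrt{\lambda\ell}\},\qquad B'=\{|z'|>14\sqrt{\lambda\ell}\}.
\]
By independence, Lemma~\ref{lem:tail} and \eqref{eq:tail0},
\[
 \E\left[(\zeta-\zeta')^2\one_B\right]\le8\E\left[z^2\one_B\right]+2\P(B)\,\E\zeta^2\longrightarrow0,
\]
and the same holds for $B'$.

Outside $B\cup B'$, we have $|\zeta-\zeta'|\lesssim\sqrt\ell$ and $NaD\lesssim t^2\ell$. By \eqref{eq:G}, the part of this region which lies in $\mathcal G^c$ contributes $\O(\ell t^{-1/4})$. For the remaining part, recall that $\tilde\x-\tilde\x'$ and $\xi-\xi'$ have the same sign. So \eqref{eq:ab} gives
\[
 t|\zeta-\zeta'|\le|b-Na|+\eta\left(|Y|+|Y'|\right)\le|D-Na|+2\eta\left(1+|Y|+|Y'|\right).
\]
By the definition of $\Theta$, this part contributes at most $C\ell\,\Theta+C/t$. We have proved
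\[
 \E\zeta^2\le C\,\Theta(t)\ln t+o(1).
\]
The integral $\int^\infty dt/(t\ln t)$ diverges, so \eqref{eq:Theta} implies $\liminf\Theta(t)\ln t=0$. Since $\E\zeta^2$ converges, its limit $\kappa$ is zero. Finally, the pair $(z,\sqrt{\lambda\ln t}\,\xi)$ is a coupling of $\mu_t$ and $\sigma_{0,\lambda\ln t}$, so
\[
 W_2\left(\mu_t,\sigma_{0,\lambda\ln t}\right)\le\left(\E\zeta^2\right)^{1/2}+\left|\frac Nt-\sqrt{\lambda\ln t}\right|\longrightarrow0.
\]
Theorem~\ref{theo:gen} is proved.

\section{The Hartree equation}\label{sec:hartree}

In this section, $u$ solves \eqref{eq:H}. By Lemma~\ref{lem:cauchy} and Theorem~\ref{theo:gen}, the first term in \eqref{eq:main} tends to zero.

\subsection{Convergence of the energy}
We keep the normalization $x_0=P=0$, and set
\[
 \mathcal D(t)=\ln R-\frac14-\E\ln|\x-\x'|.
\]
By \eqref{eq:ent}, $\mathcal D\ge0$. The conservation of the energy reads
\begin{equation}\label{eq:energy}
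 A_R+K+\lambda\mathcal D=E-\frac\lambda4.
\end{equation}

\begin{lemma}\label{lem:D}
As $t\to\infty$, $K(t)\to0$ and $\mathcal D(t)\to0$.
\end{lemma}

\begin{proof}
By \eqref{eq:energy} and Lemma~\ref{lem:R}, $K+\lambda\mathcal D$ has a limit. By \eqref{eq:K} and \eqref{eq:Theta}, there is a sequence of times going to infinity along which $K+\Theta\to0$. It suffices to show that $\mathcal D\to0$ along this sequence. Since $\E\ln a=-1/4$,
\[
 \mathcal D=\ln\frac RN+\E\ln\frac{Na}{|\x-\x'|},
\]
and the first term tends to zero. Let $q=D/(Na)$, so that $\Theta=\E[\one_{\mathcal G}(q-1)^2/q]$, and let
\[
 \mathcal B=\mathcal G^c\cup\{|\x-\x'|<t^{5/8}\}.
\]
For large $t$, we have $q\le3t^{-1/8}$ on $\mathcal G\cap\mathcal B$, hence $(q-1)^2/q\ge ct^{1/8}$ there. With \eqref{eq:G}, this gives $\P(\mathcal B)\lesssim t^{-1/8}$ along the sequence.

Outside $\mathcal B$, we use
\[
 \ln\frac{Na}{|\x-\x'|}=-\ln q+\ln\left(1+\frac{2\sqrt t}{|\x-\x'|}\right)\le\frac{|q-1|}{\sqrt q}+2t^{-1/8}.
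\]
This region contributes at most $\sqrt\Theta+2t^{-1/8}$. The contribution of $\mathcal B$ is at most
\[
 \P(\mathcal B)\ln(4Nt)+\E\ln_+\frac1{t|\x-\x'|}\le Ct^{-1/8}\ln t+\frac2t\|u(t)\|_{L^\infty}^2.
\]
It tends to zero, because $\|u\|_{L^\infty}^2\le\|\d_xu\|_{L^2}=(\dot R^2+K)^{1/2}\lesssim\sqrt{\ln t}$.
\end{proof}

By \eqref{eq:energy},
\[
 \|\d_xu\|_{L^2}^2=\dot R^2+K=\lambda\ln R+E-\frac\lambda4-\lambda\mathcal D.
\]
Since $\ln R=\ln t+\frac12\ln(\lambda\ln t)+o(1)$, this proves \eqref{eq:kin}. Also, by \eqref{eq:triangle} and Lemma~\ref{lem:R},
\begin{equation}\label{eq:J}
 \left\|\left(\d_x-\frac{ix}t\right)u\right\|_{L^2}^2=\int d\K[x/t]\le2K+2\left(\dot R-\frac Rt\right)^2\longrightarrow0.
\end{equation}

\subsection{Momentum distribution}
Fix $t>0$. Convolve the Wigner transform of $u(t)$ with the centered Gaussian which has variance $t/2$ in $x$ and $1/(2t)$ in $p$. The result is a Husimi transform, hence a probability density $f(x,p)$. Under $f$, the laws of $x/t$ and of $p$ are the convolutions of $\mu_t$ and of $|\hat u(t)|^2$ with a Gaussian of variance $1/(2t)$. Moreover,
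\[
 \iint\left(p-\frac xt\right)^2f(x,p)\,dxdp=\left\|\left(\d_x-\frac{ix}t\right)u\right\|_{L^2}^2+\frac1t.
\]
The triangle inequality yields
\[
 W_2\left(\mu_t,|\hat u(t,p)|^2dp\right)\le\left\|\left(\d_x-\frac{ix}t\right)u\right\|_{L^2}+\frac3{\sqrt t}.
\]
Together with \eqref{eq:J} and Theorem~\ref{theo:gen}, this completes the proof of Theorem~\ref{theo:H}.

\subsection{Absence of a rate}
We prove Proposition~\ref{prop:norate}. Take $u_0=A(x)e^{ix^2/2}$, with $A\in\Sigma$ real, even and of unit mass. Then $P=0$, and $j=x\rho$ at $t=0$. Fix an even, smooth, convex function $\Gamma$, affine for $y\ge2$, such that $(|y|-2)_+\le\Gamma(y)\le(|y|-1)_+$. For $v>0$, let
\[
 \phi(t,x)=(1+t)v\,\Gamma\left(\frac x{(1+t)v}\right).
\]
For this choice, the first integral in \eqref{eq:V2} is $\int\phi_{xx}\,d\K[x/(1+t)]\ge0$, and the double integral is nonnegative. Hence $\ddot M_\phi\ge-Cv^{-3}(1+t)^{-3}$, where $C$ depends only on $\Gamma$. By homogeneity, $\dot M_\phi(0)=M_\phi(0)$. Therefore
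\[
 \int(|z|-v)_+\,\mu_t(dz)\ge\frac{M_\phi(t)}{1+t}\ge\int(|x|-2v)_+A(x)^2dx-Cv^{-3}.
\]
Given $t>1$, choose $v=4\sqrt{\lambda\ln t}$, so that $\sigma_{0,\lambda\ln t}$ is supported in $[-v/2,v/2]$. If $|z_0|\le v/2$, then $2v(|z|-v)_+\le(z-z_0)^2$. We infer
\begin{equation}\label{eq:lower}
 W_2\left(\mu_t,\sigma_{0,\lambda\ln t}\right)^2\ge2v\int(|x|-2v)_+A(x)^2dx-Cv^{-2}.
\end{equation}

Now pick times $t_n$, $n\ge1$, such that $v_n=4\sqrt{\lambda\ln t_n}$ satisfies $v_{n+1}\ge v_n+1$ and $\eps(t_n)^2+v_n^{-2}\le4^{-n}$. Let $\chi\in C_c^\infty(-1,1)$ be real and even, with $\|\chi\|_{L^2}=1$, and set
\[
 A(x)=c_0\sum_{n\ge1}\frac{2^{-n/2}}{v_n}\big(\chi(x-4v_n)+\chi(x+4v_n)\big),
\]
where $c_0>0$ normalizes the mass. Then $A\in\Sigma$, and \eqref{eq:lower} gives
\[
 W_2\left(\mu_{t_n},\sigma_{0,\lambda\ln t_n}\right)^2\ge4c_0^2\,2^{-n}-C4^{-n}.
\]
Since $\eps(t_n)^2\le4^{-n}$, the proposition follows.

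\end{document}
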